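\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title[Large central values of quadratic Dirichlet $L$-functions]{Large central values of quadratic Dirichlet $L$-functions without GRH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darbar and Maiti proved, under the Generalized Riemann Hypothesis (GRH), an $\Omega$-result of Bondarenko--Seip type for $L(1/2,\chi_d)$ over fundamental discriminants $X<|d|\le 2X$. We give a short, self-contained proof in which no character sum is estimated. We average over discriminants $d=pq$, for which the character sums that arise are sums of squares. The proof is unconditional, and it gives the constant $1$ in the exponent in place of $1/2$, matching the best bound known under GRH.
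\end{abstract}

\maketitle

\section{Introduction}

How large an $L$-function can be on its critical line is an old question, and the best lower bounds come from the resonance method of Soundararajan \cite{Sound}. One averages the $L$-function against the square of a Dirichlet polynomial, the resonator, which is designed to favour large values. Following Aistleitner \cite{Ais}, Bondarenko and Seip \cite{BS} used a very long but sparse resonator to prove that
\[
\max_{0\le t\le T}|\zeta(1/2+it)|\ge \exp\left((c+o(1))\sqrt{\frac{\log T\log_3T}{\log_2T}}\right)
\]
with $c=1/\sqrt2$. De la Bret\`eche and Tenenbaum \cite{BT} reached $c=\sqrt2$, and obtained a bound of the same shape for the characters to a prime modulus.

Long resonators succeed in those two families because the averages of $n^{it}$ and of $\chi(n)$ can be made non-negative, so that unwanted terms may be dropped. The average of $\chi_d(n)$ over fundamental discriminants has no fixed sign, and the quadratic family was singled out as a difficult case in \cite{AMMP}. Darbar and Maiti \cite{DM} overcame this by using GRH to show that the average is small unless $n$ is a square. The purpose of this paper is to show that it is simpler to choose a subfamily in which positivity holds.

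We write $\log_j$ for the $j$-fold iterated logarithm. The letters $p,q,\ell$ denote primes, and $d$ denotes a fundamental discriminant.

\subsection{Large values of $L(1/2,\chi_d)$}
Soundararajan \cite[Theorem 2]{Sound} found, unconditionally, values of $L(1/2,\chi_d)$ as large as $\exp((1/\sqrt5+o(1))\sqrt{\log X/\log_2X})$ with $X<|d|\le2X$. Under GRH, the main theorem of Darbar and Maiti \cite[Theorem 1]{DM} gives
\begin{equation}\label{known}
\max_{X<|d|\le2X}|L(1/2,\chi_d)|\ge\exp\left((c+o(1))\sqrt{\frac{\log X\log_3X}{\log_2X}}\right)
\end{equation}
with $c=1/2$. Gao \cite{Gao} proved the analogue for $d=8p$. Dong, Wang, Zhang and Zhao \cite{DWZZ} obtained \eqref{known} with $c=1$, still under GRH. Theirs is the shortest earlier proof we know of. It combines the character sum estimate of \cite{DM} with the theorem of \cite{BT} on square-free GCD sums. In \cite{DWZZ2} the same authors use the zero-free half-plane $\Re s>7/8$ to get a bound of this shape for $\max_{|t|\le T}|L(1/2+it,\chi_d)|$ with $T>0$ fixed, and they explain why their argument does not reach $T=0$.

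We prove \eqref{known} with $c=1$, using no information about zeros beyond the prime number theorem.

\begin{theorem}\label{central}
For every sufficiently large $X$ there is a fundamental discriminant $d$ with $X<d\le2X$ such that
\[
L(1/2,\chi_d)\ge\exp\left((1+o(1))\sqrt{\frac{\log X\log_3X}{\log_2X}}\right).
\]
One may take $d=pq$ with distinct primes $p\equiv q\equiv1\pmod4$ in $(\sqrt X,\sqrt{2X}]$.
\end{theorem}

\subsection{Large values of $L(\sigma,\chi_d)$ when $\sigma\in(1/2,1]$}
Products of two primes have been used before to the right of the central point. Granville and Soundararajan \cite[Lemma 10.1]{GS} used the pigeonhole principle to find products $pq$ whose characters equal $1$ at all small primes. Lamzouri \cite{Lam} recently used conductors with two prime factors to obtain unconditional large values at $1/2<\sigma\le1$ for characters of fixed order, without resonance. We claim no novelty for this construction. We record the following consequence because it covers the other four theorems of \cite{DM}. It plays no part in the proof of Theorem \ref{central}.

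\begin{theorem}\label{right}
Fix $0<a<1/(2\log2)$. At least $X^{1-a\log2+o(1)}$ fundamental discriminants $X<d\le2X$ satisfy
\[
L(1,\chi_d)\ge e^{\gamma}\left(\log_2X+\log_3X+\log a+o(1)\right).
\]
If GRH holds and $1/2<\sigma<1$ is fixed, then the same lower bound holds for the number of those satisfying
\[
\log L(\sigma,\chi_d)\ge\left(\frac{a^{1-\sigma}}{1-\sigma}+o(1)\right)(\log X)^{1-\sigma}(\log_2X)^{-\sigma}.
\]
\end{theorem}

\begin{remark}
Replace $X$ by $X/2$, and use the notation of \cite{DM} with $\eta$ fixed. Theorems 2 and 3 there follow on taking $a=0.7e^{-\eta}$, since $\log0.7>-C_2\approx-0.456$ and $0.7\log2<1/2$. Theorems 4 and 5 there follow on taking $a=b(1-\eta\alpha(b))/\alpha(b)$, since $b^{1-\sigma}>b$ and $\alpha(b)=2\log(1+\frac{2b}{1+b^2})>2b\log2$. For the two existence statements take $\eta=0$.
\end{remark}

\subsection{Further discussion}
The proof of Theorem \ref{central} quotes only textbook facts: the prime number theorem (also for the progression $1\bmod4$), quadratic reciprocity, Stirling's formula and the transformation law of the theta function. Three parts of the earlier proofs disappear.
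\begin{enumerate}
\item There is no asymptotic formula for $\sum_d\chi_d(n)$. This removes GRH, the bound for $\log L(s,\chi)$, the contour integration, the square-free sieve, the local densities $\prod_{p\mid n}p/(p+1)$ and the error terms depending on $n$.
\item No result on GCD sums is imported. The resonator has all its coefficients equal to $1$, and we prove what we need about it by counting.
\item There are no tails to remove, so neither Rankin's trick nor the truncation lemmas of \cite{BS} are needed.
\end{enumerate}
In exchange we use the elementary Lemma \ref{positivity}, and one extra integration in the approximate functional equation.

\subsection{Strategy of the paper}
If $p$ and $q$ run independently over one set of primes, then
\[
\sum_{p,q}\chi_p(n)\chi_q(n)=\Big(\sum_p\chi_p(n)\Big)^2\ge0
\]
for every $n$, however large. At the central point there is an obstacle: the weights in the approximate functional equation depend on $pq$, so the double sum no longer factors. We restore positivity by giving the two halves of that equation the lengths $p$ and $q$, and by counting the pair $(p,q)$ with weight $\min(p,q)$.

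We cannot evaluate either moment of the resonance method over this family. Instead we compare the two term by term, as Aistleitner, Mahatab and Munsch \cite{AMM} did on the $1$-line. This is possible because every row of the GCD matrix of our resonator has a large sum. The same device underlies the linear programming bound for binary codes \cite{MRRW}, in the form given by Navon and Samorodnitsky \cite{NS}. The only error term comes from the pairs $p=q$, and it is bounded trivially.

\section{A positivity lemma on character sums}

Let $X$ be large, put $Y=\sqrt X$, and let $\cQ$ be the set of primes $p\equiv1\pmod4$ with $Y<p\le\sqrt2\,Y$. Thus $|\cQ|\asymp\sqrt X/\log X$. To a pair $(p,q)\in\cQ^2$ we attach the character
\[
\chi(n)=\chi_p(n)\chi_q(n)=\Big(\frac np\Big)\Big(\frac nq\Big),
\]
leaving its dependence on the pair implicit. If $p\ne q$, then $d=pq$ is a fundamental discriminant in $(X,2X]$, and $\chi=\chi_d$ is even and primitive. If $p=q$, then $\chi$ is principal. For a function $F$ on $\cQ^2$, set
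\[
\langle F\rangle:=\sum_{p,q\in\cQ}\min(p,q)\,F(p,q),
\]
the pairs $p=q$ being included.

\begin{lemma}\label{positivity}
Let $v$ be a positive function on $[Y,\infty)$ such that $v(x)$ and $x/v(x)$ are both non-decreasing. Then for every integer $n\ge1$,
\[
\big\langle(v(p)+v(q))\chi(n)\big\rangle\ge v(Y)\,\langle\chi(n)\rangle\ge0.
\]
\end{lemma}

\begin{proof}
Let $p_1<p_2<\cdots$ be the elements of $\cQ$. If $g$ is non-negative and non-decreasing and the numbers $a_p$ are real, then, with $g(p_0)$ read as $0$,
\begin{equation}\label{squares}
\sum_{p,q\in\cQ}g(\min(p,q))\,a_pa_q=\sum_{i\ge1}\big(g(p_i)-g(p_{i-1})\big)\Big(\sum_{j\ge i}a_{p_j}\Big)^2\ge0.
\end{equation}
Taking $g(x)=x$ and $a_p=\chi_p(n)$ gives $\langle\chi(n)\rangle\ge0$. Next, for $x=\min(p,q)$ we have
\[
x\big(v(p)+v(q)-v(Y)\big)=x\big(v(x)-v(Y)\big)+\frac{x}{v(x)}\,v(p)v(q).
\]
Multiply by $\chi_p(n)\chi_q(n)$ and sum over $p,q$. Both terms on the right give non-negative sums by \eqref{squares}. For the first take $g(x)=x(v(x)-v(Y))$ and $a_p=\chi_p(n)$, and for the second take $g(x)=x/v(x)$ and $a_p=v(p)\chi_p(n)$.
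\end{proof}

\section{Proof of Theorem \ref{central}}

We first construct the resonator, and then an approximate functional equation to which Lemma \ref{positivity} applies.

\medskip
\noindent\textit{The resonator.}
For square-free $m,m'$, let $m\sd m':=mm'/(m,m')^2$ be the product of the primes dividing exactly one of them. The set below is a square-free variant of the construction in \cite[\S2.2]{BT}, whose blocks of primes go back to \cite{BS}. We need a bound for each $m$, not just on average over $m$.

\begin{lemma}\label{resonator}
Fix $\rho>1$. For large $N$ there are a non-empty set $\cM$ of at most $N$ square-free integers, all of whose prime factors are at most $(\log N)^2$, and a number
\[
\lambda=\exp\left(\Big(\frac2\rho+o(1)\Big)\sqrt{\frac{\log N\log_3N}{\log_2N}}\right),
\]
such that
\begin{equation}\label{rows}
\sum_{\substack{m'\in\cM\\ m\sd m'\le N}}\frac1{\sqrt{m\sd m'}}\ge\lambda\qquad\text{for every }m\in\cM.
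\end{equation}
\end{lemma}

\begin{proof}
Let $k$ run over the integers $1\le k\le\log_2N/\log_3N$, so that $\sum_k1/k\sim\log_3N$. All estimates below are uniform in $k$. Put
\[
y_k=\rho^k\log N\log_2N,\quad
j_k=\left\lfloor\frac{\log N}{(\rho-1)k^2\log_3N}\right\rfloor,\quad
u_k=\left\lfloor\frac1{\rho k}\sqrt{\frac{\log N}{\log_2N\log_3N}}\right\rfloor,
\]
and let $\cP_k$ be the set of primes in $(y_k/\rho,y_k]$. Both $y_k$ and $j_k$ are $(\log N)^{1+o(1)}$, while $u_k=(\log N)^{1/2+o(1)}$. The prime number theorem gives $|\cP_k|\sim(1-1/\rho)y_k/\log_2N$. Hence
\begin{equation}\label{sizes}
\frac{|\cP_k|}{j_k}\asymp\rho^kk^2\log_3N\qquad\text{and}\qquad\frac{j_k|\cP_k|}{y_k}\sim\rho u_k^2.
\end{equation}

Let $\cM$ consist of all products formed by choosing exactly $j_k$ distinct primes from each $\cP_k$. By \eqref{sizes} and the inequality $\binom nj\le(en/j)^j$,
\[
\log|\cM|\le\sum_kj_k\big(k\log\rho+2\log k+O(\log_4N)\big)=\Big(\frac{\log\rho}{\rho-1}+o(1)\Big)\log N.
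\]
Since $\log\rho<\rho-1$, we have $|\cM|\le N$.

Given $m\in\cM$, keep in \eqref{rows} only those $m'$ obtained by exchanging, for each $k$, exactly $u_k$ primes of $\cP_k$ that divide $m$ for $u_k$ primes of $\cP_k$ that do not. For these,
\[
m\sd m'\le\prod_ky_k^{2u_k}=\exp\big((\log N)^{1/2+o(1)}\big)\le N.
\]
Stirling's formula gives $\binom nu=((e+o(1))n/u)^u$ when $u\to\infty$ and $u=o(n)$. So by \eqref{sizes} the sum in \eqref{rows} is at least
\[
\prod_k\binom{j_k}{u_k}\binom{|\cP_k|-j_k}{u_k}y_k^{-u_k}
=\prod_k\left((e^2+o(1))\frac{j_k|\cP_k|}{u_k^2y_k}\right)^{u_k}
\ge\exp\Big(2\sum_ku_k\Big).
\]
We take the last expression as $\lambda$. It has the stated size because $\sum_k1/k\sim\log_3N$.
\end{proof}

The usual weight in the approximate functional equation decays too fast for Lemma \ref{positivity}. We slow it down by averaging over the point at which the equation is split.

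\begin{lemma}[Approximate functional equation]\label{afe}
There is a non-increasing function $V:(0,\infty)\to(0,1]$, with $yV(y)$ non-decreasing and bounded, such that for all distinct primes $p\equiv q\equiv1\pmod4$,
\begin{equation}\label{series}
L(1/2,\chi_{pq})=\sum_{n\ge1}\frac{\chi_p(n)\chi_q(n)}{\sqrt n}\left(V\Big(\frac np\Big)+V\Big(\frac nq\Big)\right).
\end{equation}
\end{lemma}

\begin{proof}
Put $d=pq$ and $\theta(t)=\sum_{n\ge1}\chi_d(n)e^{-\pi n^2t^2}$. Since $\chi_d$ is real, even and primitive, the theta transformation law \cite[Chapter 9]{Dav} says that $\sqrt t\,\theta(t)$ is invariant under $t\mapsto1/(pqt)$. Let
\[
U(y)=\frac1\kappa\int_y^\infty e^{-\pi t^2}\frac{dt}{\sqrt t},
\]
with $\kappa$ chosen so that $U(0)=1$. The usual integral representation of $L(s,\chi_d)$ gives $\kappa L(1/2,\chi_d)=\int_0^\infty\sqrt t\,\theta(t)\,dt/t$. For any $w>0$, split this integral at $t=w/p$ and use the invariance to move the part $t<w/p$ to $t>1/(wq)$. Integrating termwise, we get the standard formula
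\begin{equation}\label{split}
L(1/2,\chi_d)=\sum_{n\ge1}\frac{\chi_d(n)}{\sqrt n}\left(U\Big(\frac{nw}p\Big)+U\Big(\frac n{wq}\Big)\right).
\end{equation}
The measure $d\mu(w)=\frac12\min(1,w^{-2})\,dw$ on $(0,\infty)$ has mass $1$ and is invariant under $w\mapsto1/w$. Define $V(y)=\int U(yw)\,d\mu(w)$. Like $U$, this is non-increasing with values in $(0,1]$. Moreover
\[
yV(y)=\frac12\int_0^\infty U(t)\min\Big(1,\frac{y^2}{t^2}\Big)\,dt
\]
is non-decreasing and bounded. In particular the series \eqref{series} converges absolutely, and the identity follows on integrating \eqref{split} against $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{central}]
Fix $\rho>1$, and take $\cM$ and $\lambda$ from Lemma \ref{resonator} with $N=X^{1/4}/\log X$. No prime of $\cQ$ divides an element of $\cM$. Let $\cL(p,q)$ be the series in \eqref{series}, which also makes sense for $p=q$. Define
\[
R:=\sum_{m\in\cM}\chi(m),\qquad\cS_1:=\langle\cL R^2\rangle,\qquad\cS_2:=\langle R^2\rangle=\sum_{h,m\in\cM}\langle\chi(hm)\rangle.
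\]

For each $n$, the function $v(x)=V(n/x)$ satisfies the hypotheses of Lemma \ref{positivity}, by the two monotonicity properties of $V$. Hence, for every integer $r\ge1$,
\[
\langle\cL\,\chi(r)\rangle\ge\sum_{n\ge1}\frac{V(n/Y)}{\sqrt n}\langle\chi(nr)\rangle\ge V(1)\sum_{n\le N}\frac{\langle\chi(nr)\rangle}{\sqrt n},
\]
and every term of these sums is non-negative. Take $r=hm$ with $h,m\in\cM$, and keep only the integers $n=m\sd m'$ with $m'\in\cM$. These are distinct for distinct $m'$. For them $nm=m'\,(m/(m,m'))^2$, so $\chi(nr)=\chi(hm')$. Summing over $h$ and $m$, and using \eqref{rows} with $m$ and $m'$ interchanged, we obtain
\begin{equation}\label{compare}
\cS_1\ge V(1)\sum_{h,m'\in\cM}\langle\chi(hm')\rangle\sum_{\substack{m\in\cM\\ m\sd m'\le N}}\frac1{\sqrt{m\sd m'}}\ge V(1)\,\lambda\,\cS_2.
\end{equation}

It remains to remove the pairs $p=q$. Keeping only the terms $h=m$ in $\cS_2$ gives
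\[
\cS_2\ge|\cM|\,\langle1\rangle\ge|\cM|\,Y|\cQ|^2.
\]
Since $V(y)\ll\min(1,1/y)$, we have $\cL(p,p)\ll\sqrt p\ll X^{1/4}$. So the pairs $p=q$ contribute to $\cS_1$ an amount
\[
\ll|\cQ|\,YX^{1/4}|\cM|^2\le\frac{X^{1/4}N}{|\cQ|}\,\cS_2\ll\cS_2.
\]
Let $L^*$ be the largest of $0$ and the values $L(1/2,\chi_{pq})$ with distinct $p,q\in\cQ$. The pairs $p\ne q$ contribute at most $L^*\cS_2$ to $\cS_1$. Therefore \eqref{compare} and $\log N\sim\frac14\log X$ give
\[
L^*\ge V(1)\lambda-O(1)=\exp\left(\Big(\frac1\rho+o(1)\Big)\sqrt{\frac{\log X\log_3X}{\log_2X}}\right).
\]
As $\rho>1$ was arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{right}}

Here the pigeonhole construction of \cite{GS} takes the place of the resonator; compare \cite{Lam}. Put $z=a\log X\log_2X$, and divide $\cQ$ into classes $\mathcal C$ according to the signs $\chi_p(\ell)$ for $\ell\le z$. Let $\cE\subset\cQ^2$ be the set of pairs whose two members lie in the same class. By the Cauchy--Schwarz inequality,
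\[
|\cE|\ge2^{-\pi(z)}|\cQ|^2=X^{1-a\log2+o(1)}.
\]

Let $D=\sum_nc_n\chi(n)$ be a finite sum with $c_n\ge0$ and $B:=\sum_nc_n=X^{o(1)}$. Let $A$ be the sum of $c_n$ over those $n$ with no prime factor exceeding $z$, and suppose that $A\ge1$. For such $n$, the sign $\chi_p(n)$ is constant on each class, so
\[
\sum_{(p,q)\in\cE}D=\sum_nc_n\sum_{\mathcal C}\Big(\sum_{p\in\mathcal C}\chi_p(n)\Big)^2\ge A|\cE|.
\]
If $G$ is the number of pairs in $\cE$ with $D>A-1/\log X$, then the left side is at most $(A-1/\log X)|\cE|+BG$. Hence $G\ge|\cE|/(B\log X)$. At most $\sqrt X$ pairs have $p=q$, and these are negligible because $1-a\log2>1/2$. Each $d=pq$ arises from two pairs. Thus $D>A-1/\log X$ for at least $X^{1-a\log2+o(1)}$ discriminants $X<d\le2X$.

For $\sigma=1$, take $c_n=1/n$ for $n\le X^2$. Partial summation gives $L(1,\chi_d)=D+O(1/X)$. Using $1/n\le1/(X\sqrt n)$ for $n>X^2$, and then Mertens' formula with the error term supplied by the prime number theorem, we find
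\[
A=\prod_{\ell\le z}\Big(1-\frac1\ell\Big)^{-1}+O\Big(\frac1X\prod_{\ell\le z}\Big(1-\frac1{\sqrt\ell}\Big)^{-1}\Big)=e^\gamma\log z+o(1).
\]
This proves the first assertion.

For $1/2<\sigma<1$, put $y=(\log X)^{4/(\sigma-1/2)}$. Under GRH we have the standard approximation
\[
\log L(\sigma,\chi_d)=\sum_{\ell\le y}\frac{\chi_d(\ell)}{\ell^\sigma}+O_\sigma(1)\qquad(X<d\le2X);
\]
see \cite[Lemma 8.2]{GS2}. Take $D$ to be the sum on the right. Then
\[
A=\sum_{\ell\le z}\frac1{\ell^\sigma}\sim\frac{z^{1-\sigma}}{(1-\sigma)\log z}\sim\frac{a^{1-\sigma}}{1-\sigma}(\log X)^{1-\sigma}(\log_2X)^{-\sigma},
\]
which proves the second assertion.\qed

\end{document}
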